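\documentclass[10pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\II{\mathbf{I}}
\def\Zp{\mathcal{Z}}
\def\one{\mathbf{1}}
\def\ee{\mathbf{e}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}

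\title{A dimension-free product formula in graded Ehrhart theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $q$-Ehrhart polynomials of every lattice polytope lie
asymptotically between a product of $q$-integers evaluated at $q^C$ and the
same product evaluated at $q^{1/C}$. The factors are read off from the volumes
of lattice projections of the polytope, and the constant $C$ does not depend on
the dimension. We also determine the degree of these polynomials up to an
absolute constant. Both results come from a new bound on the multiplicity of a
Laurent polynomial in terms of its Newton polytope.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Each finite set $\Zp\subset\RR^d$ has an \emph{orbit harmonics ring}
\[
R(\Zp):=\RR[x_1,\dots,x_d]/\gr\II(\Zp),
\]
where $\gr\II(\Zp)$ is spanned by the top degree forms of the polynomials
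vanishing on $\Zp$. This ring is graded and has dimension $\#\Zp$. Reiner and
Rhoades \cite{RR} used it to define the \emph{$q$-Ehrhart polynomials}
\[
i_P(m;q):=\Hilb(R(\ZZ^d\cap mP),q)
\]
of a lattice polytope $P$. Our aim is to say what the variable $q$ measures for
an arbitrary $P$, with errors that do not grow with $d$.

\subsection{$q$-Ehrhart polynomials and a product formula}

It is conjectured in \cite{RR} that $\sum_m i_P(m;q)t^m$ is rational, and that
it is the Hilbert series of a finitely generated \emph{harmonic algebra}. Cavey
\cite{Cavey} showed that finite generation fails already for triangles. Exact
results have been obtained for special families, including antiblocking and
order polytopes \cite{RR}, unimodular zonotopes \cite{CP}, hypersimplices
\cite{LM} and type $A$ alcoved polytopes \cite{KMT}.

The simplest case is a box with integer sides $a_1,\dots,a_d$, for which
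\[
i_P(m;q)=\prod_{i=1}^d\,[ma_i+1]_q,\qquad\text{where } [x]_q:=\frac{1-q^x}{1-q}.
\]
We will see that every $P$ behaves like a box whose sides are the numbers
defined next. From now on $P\subset\RR^d$ may be any \emph{convex body}, that
is, any compact convex set with nonempty interior.

Call a subspace $W\subseteq\RR^d$ \emph{rational} if it is spanned by integer
vectors, and let $\pi_W:\RR^d\to\RR^d/W$ be the projection. Volumes in
translates of $W$ and in $\RR^d/W$ are normalized so that the lattices
$W\cap\ZZ^d$ and $\pi_W(\ZZ^d)$ have covolume one. The ratio
\[
\omega_P(W):=\frac{\vol(P)}{\vol(\pi_WP)}
\]
is the average volume of the fibers of $P$ parallel to $W$.

\begin{definition}\label{def:slopes}
The \emph{slopes} of $P$ are the numbers $\rho_1\ge\dots\ge\rho_d>0$ for which
$h\mapsto\log(\rho_1\cdots\rho_h)$ is the least concave function on
$\{0,1,\dots,d\}$ satisfying
\[
\rho_1\cdots\rho_h\ \ge\ \omega_P(W)\qquad\text{for all rational $W$ of dimension $h$}.
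\]
Thus $\rho_1\cdots\rho_d=\vol(P)$. The \emph{slope sum} is
$\sigma(P):=\rho_1+\dots+\rho_d$.
\end{definition}

In this section $C$ denotes an absolute constant. One may take $C=10^6$
throughout.

\begin{thm}\label{thm:product}
Let $P\subset\RR^d$ be a convex body with slopes $\rho_1,\dots,\rho_d$. As
$m\to\infty$ one has
\[
(1-o(1))\prod_{i=1}^d\,[m\rho_i]_{q^{C}}\ \le\ i_P(m;q)\ \le\
(1+o(1))\prod_{i=1}^d\,[m\rho_i]_{q^{1/C}},
\]
uniformly for $0\le q\le 1$.
\end{thm}

At $q=1$ this says that $mP$ has about $m^d\vol(P)$ lattice points. So the
ungraded count sees the product of the slopes, and the grading governs how the
individual slopes enter.

\subsection{Orders of vanishing and the top degree}

The lower bound in Theorem~\ref{thm:product} is the difficult half. It says
that polynomials of low degree already span many functions on $\ZZ^d\cap mP$.
Dually, few Laurent polynomials supported in $mP$ vanish to high order at
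$\one:=(1,\dots,1)$. We deduce it from a slightly stronger form of the
following estimate. Write $\ord_z f$ for the order of vanishing of $f$ at $z$,
and $\Newt(f)$ for its Newton polytope.

\begin{thm}\label{thm:multiplicity}
Every $f\in\CC[z_1^{\pm1},\dots,z_d^{\pm1}]$ with $d$-dimensional Newton
polytope satisfies
\[
\ord_{\one}f\ \le\ C\cdot\sigma(\Newt(f)).
\]
\end{thm}

The hypothesis on the dimension is harmless, since a monomial change of
variables reduces to that case. Conversely, any convex body $N$ has large
dilates $mN$ that support Laurent polynomials of order at least
$m\sigma(N)/C$. This lets us locate the terms of high degree in $i_P(m;q)$.
With $N$ ranging over all convex bodies contained in $P$, set
\[
\sigma^*(P):=\sup_N\sigma(N),\qquad
V_P(s):=\sup\{\vol(N):\sigma(N)\ge s\},
\]
where $V_P(s)=0$ if no such $N$ exists.

\begin{thm}\label{thm:degrees}
Let $P\subset\RR^d$ be a convex body.
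\begin{itemize}
\item[(i)] The mean degree satisfies
\[
\frac{\sigma(P)}{C}\ \le\ \lim_{m\to\infty}\frac1m\cdot
\frac{\frac{\partial}{\partial q}i_P(m;q)\big|_{q=1}}{i_P(m;1)}\ \le\ C\,\sigma(P).
\]
\item[(ii)] The top degree satisfies $\deg i_P(m;q)\le Cm\,\sigma^*(P)$ for all
$m\ge1$, and
\[
\lim_{m\to\infty}\frac{\deg i_P(m;q)}{m}\ \ge\ \frac{\sigma^*(P)}{C}.
\]
\item[(iii)] For every $s>0$,
\[
\frac1e\,V_P(Cs)\ \le\ \lim_{m\to\infty}\frac1{m^d}\sum_{j\ge sm}
\dim R(\ZZ^d\cap mP)_j\ \le\ V_P(s/C).
\]
\end{itemize}
\end{thm}

The degree of $i_P(m;q)$ is the least $k$ such that every function on
$\ZZ^d\cap mP$ is the restriction of a polynomial of degree at most $k$.
Comparing dimensions shows that it is asymptotically at least
$m(d!\vol(P))^{1/d}$. Call $P$ \emph{semistable} if its slopes are all equal.
Equivalently, $\vol(\pi_WP)\ge\vol(P)^{1-\dim W/d}$ for all rational $W$. For
such $P$ the dimension count gives the right answer up to an absolute constant.

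\begin{cor}\label{cor:semistable}
If $P\subset\RR^d$ is semistable, then
\[
(1-o(1))\,m\,(d!\vol(P))^{1/d}\ \le\ \deg i_P(m;q)\ \le\ Cm\,(d!\vol(P))^{1/d},
\]
and the upper bound holds for all $m\ge1$. A convex body is semistable whenever
the linear parts of its affine lattice symmetries act irreducibly on $\QQ^d$.
\end{cor}

This covers, for instance, hypersimplices, Birkhoff polytopes and the weight
polytopes of irreducible root systems, each taken in its own affine span.

\medskip\noindent\textbf{Example.}
The triangle $P=\conv\{(0,0),(2,1),(1,2)\}$ has a lattice symmetry of order
three, so it is semistable, with $\rho_1=\rho_2=\sqrt{3/2}$. The dimension
count gives $\sqrt3\,m$. The series computed in \cite{RR} shows that the actual
degree is $2m$.

\subsection{Earlier work and the method}

Gundlach \cite{Gundlach} proved that the standard monomials of $\ZZ^d\cap mP$
have a convex limit shape, which gives the existence of the limits above. In
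Cavey's dictionary \cite{Cavey}, the limit in Theorem~\ref{thm:degrees}(ii) is
the pseudoeffective threshold of the toric variety of $P$ at a general point.
The closest earlier estimate that we know is due to Ambro and Ito \cite{AI}.
They compare this threshold with the reciprocal of the first minimum of $P-P$,
to within a factor $d^2$. That invariant must lose a factor of at least $d$:
it is the same for the unit simplex and the unit cube, whose thresholds are $1$
and $d$.

Theorem~\ref{thm:multiplicity} is a zero estimate in the sense of Philippon
\cite{Philippon}. The classical proofs pass through a chain of up to $d$ base
loci and lose a factor $d$. Remark~\ref{rmk:sections} shows that the volumes of
sections appearing in such estimates cannot give a dimension-free answer.

Our proof has two steps. The first is a zero estimate in which each dimension
of an obstructing subtorus has bounded cost. It uses the base loci of
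\cite{Philippon,EKL,AI} and a Kneser-type lemma. The second step is convex
geometry: although the largest fiber of $P$ can be far larger than the average
one, most fibers fit, after translation, inside a single convex body of nearly
average volume. An induction on subspaces combines the two steps and discards
only a bounded fraction of $P$ in total.

Volumes of lattice projections were brought into the geometry of numbers by
Kannan and Lov\'asz \cite{KL}; see also Reis and Rothvoss \cite{ReisRothvoss}.
Definition~\ref{def:slopes} is modeled on the canonical polygon of a Euclidean
lattice \cite{Grayson}, and a related chain of subgroups appears in work of
Fischler and Nakamaye \cite{FN}. The recent preprints \cite{Flat,IP} use such
volumes or orders of vanishing at $\one$ to find lattice points in convex
bodies. We do not use their results.

We do not decide the rationality conjecture of \cite{RR}, and our constants are
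surely far from optimal.

\medskip

Here is the plan of the paper. Section~\ref{sec:background} recalls the
duality with Laurent polynomials, the limit shape, and some classical
inequalities. Section~\ref{sec:slopes} develops the convex geometry of slopes.
Section~\ref{sec:subtori} proves Theorem~\ref{thm:multiplicity}, and
Section~\ref{sec:product} proves Theorem~\ref{thm:product}.
Section~\ref{sec:degrees} proves Theorem~\ref{thm:degrees} and
Corollary~\ref{cor:semistable}, and ends with some limitations of the results.

\section{Background}\label{sec:background}

\subsection{Orbit harmonics and Laurent polynomials}

Let $\Zp\subset\RR^d$ be finite. By \cite[\S2.1]{RR}, the sum
$\sum_{j<s}\dim R(\Zp)_j$ is the dimension of the space of functions on $\Zp$
given by polynomials of degree less than $s$. In particular, $\Hilb(R(\Zp),q)$
is unchanged by invertible affine maps.

Fix a graded monomial order, and let $E(\Zp)\subset\NN^d$ be the set of
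exponents of the standard monomials of $\II(\Zp)$. These monomials form a basis
for the functions on $\Zp$, and
\[
\Hilb(R(\Zp),q)=\sum_{\alpha\in E(\Zp)}q^{|\alpha|},\qquad
|\alpha|:=\alpha_1+\dots+\alpha_d.
\]
If $\Zp'\subseteq\Zp$, then $E(\Zp')\subseteq E(\Zp)$. Hence
\begin{equation}\label{eq:monotone}
\Hilb(R(\Zp'),q)\le\Hilb(R(\Zp),q)\quad\text{coefficientwise.}
\end{equation}
The next lemma is the duality used in \cite{Gundlach,RR,Cavey}.

\begin{lemma}\label{lem:duality}
For finite $\Zp\subset\ZZ^d$, the complex Laurent polynomials supported in
$\Zp$ with $\ord_\one f\ge s$ form a space of dimension
$\sum_{j\ge s}\dim R(\Zp)_j$.
\end{lemma}

\begin{proof}
Put $\theta_i:=z_i\,\partial/\partial z_i$. For $f=\sum_{a\in\Zp}c_az^a$ one has
$(\theta^\alpha f)(\one)=\sum_a c_aa^\alpha$. So $\ord_\one f\ge s$ exactly when
$(c_a)$ annihilates the polynomials of degree less than $s$ on $\Zp$.
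\end{proof}

\subsection{Limit shapes}

\begin{thm}[Gundlach {\cite[\S2]{Gundlach}}]\label{thm:gundlach}
For every convex body $K\subset\RR^d$ there is a convex body
$\Delta_K\subset\RR_{\ge0}^d$ of the same volume, closed under decreasing
coordinates within $\RR_{\geq 0}^d$, with the following property. For each
$0<\varepsilon<1$ and all large $m$,
\[
\NN^d\cap(1-\varepsilon)m\Delta_K\ \subseteq\ E(\ZZ^d\cap mK)\ \subseteq\ \NN^d\cap m\Delta_K.
\]
\end{thm}

For $\lambda\ge0$ define
\[
F_K(\lambda):=\int_{\Delta_K}e^{-\lambda|x|}\,dx,\qquad
\bar s(K):=\frac{1}{\vol(K)}\int_{\Delta_K}|x|\,dx,\qquad
T_K(s):=\vol\{x\in\Delta_K:|x|\ge s\}.
\]
By Theorem~\ref{thm:gundlach}, the three limits in Theorem~\ref{thm:degrees}
exist and equal $\bar s(P)$, $\max_{\Delta_P}|x|$ and $T_P(s)$. Likewise
\begin{equation}\label{eq:laplace-limit}
m^{-d}\,i_K(m;e^{-\lambda_m/m})\longrightarrow F_K(\lambda)
\qquad\text{whenever }\lambda_m\to\lambda<\infty.
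\end{equation}
Therefore $F_K$, $\bar s(K)$ and $T_K$ do not depend on the monomial order or on
the basis of $\ZZ^d$.

\begin{lemma}\label{lem:big-newton}
Suppose $T_K(s)>0$. For all large $m$ there is a Laurent polynomial $f_m$ with
\[
\Newt(f_m)\subseteq mK,\qquad \ord_\one f_m\ge sm,\qquad
\vol(\Newt(f_m))\ge(T_K(s)-o(1))\,m^d.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:duality}, the first two conditions define a space of
dimension $(T_K(s)+o(1))m^d$. A generic element $f_m$ of this space has at least
that many terms. Its Newton polytope $Q$ contains at most
$\vol(Q+[0,1]^d)$ lattice points. Since $Q\subseteq mK$, monotonicity of mixed
volumes gives $\vol(Q+[0,1]^d)=\vol(Q)+O_K(m^{d-1})$.
\end{proof}

\subsection{Classical inequalities}

\emph{Gr\"unbaum's inequality} \cite{Grunbaum} says that a closed halfspace
containing the centroid of a convex body contains at least $1/e$ of its volume.
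Applied to $\Delta_K$, it gives
\begin{equation}\label{eq:grunbaum}
T_K(\bar s(K))\ge\vol(K)/e.
\end{equation}

\emph{Berwald's inequality} \cite{Berwald} says that if $\varphi\ge0$ is concave
on a $k$-dimensional convex body, and $\langle-\rangle$ is the average over that
body, then $\big(\binom{k+p}{p}\langle\varphi^p\rangle\big)^{1/p}$ is
nonincreasing in $p>0$. Since
$\binom{k+h}{h}^2\le\binom{2h}{h}\binom{k+2h}{2h}$, it gives
\begin{equation}\label{eq:berwald}
\langle\varphi^{2h}\rangle\le4^h\langle\varphi^h\rangle^2.
\end{equation}

The \emph{Tomi\'c--Weyl inequality} \cite{MOA} concerns nonincreasing positive
sequences with $a_1\cdots a_h\le b_1\cdots b_h$ for all $h$. It says that
$\sum_i\phi(a_i)\le\sum_i\phi(b_i)$ whenever $x\mapsto\phi(e^x)$ is convex and
increasing. We use it for $\phi(a)=a$ and $\phi(a)=\log(1+\lambda a)$.

Finally, write $H$ for differential entropy. We use the following facts from
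\cite{CT}. Entropy is subadditive, and more generally
$H(X,Y,Z)+H(Z)\le H(X,Z)+H(Y,Z)$. A random vector supported on a set of volume
$v$ has entropy at most $\log v$. A nonnegative random variable $Y$ has
$H(Y)\le1+\log\EE Y$.

\section{The slopes of a convex body}\label{sec:slopes}

Throughout this section $K\subset\RR^d$ is a convex body and $X$ is a uniform
random point of $K$. When a rational subspace $W$ is given,
$K_x:=K\cap(x+W)$ denotes the fiber through $x$.

The normalized volume of $K_x$ is its Euclidean volume divided by the covolume
of $W\cap\ZZ^d$. Only finitely many $W$ have covolume below a given bound.
Hence, for each $c>0$, only finitely many $W$ have a fiber of volume at least
$c$. In particular the slopes are well defined. They are homogeneous:
$\rho_i(mK)=m\rho_i(K)$.

\subsection{Examples: boxes and simplices}

\begin{example}\label{ex:box}
Let $K$ be the box with sides $a_1\ge\dots\ge a_d$, and let $\dim W=h$. The
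projection $\pi_WK$ contains a parallelepiped spanned by the images of $d-h$
edges, so it has volume at least $a_{h+1}\cdots a_d$. Equality holds for a
coordinate subspace. Thus $\rho_i=a_i$.
\end{example}

\begin{example}\label{ex:simplex}
Let $K=\conv\{0,\ee_1,\dots,\ee_d\}$. The least volume of $\pi_WK$ with
$\dim W=h$ is $1/(d-h)!$. As $\log((d-h)!/d!)$ is convex in $h$, the simplex is
semistable, and $1\le\sigma(K)=d/(d!)^{1/d}\le e$.
\end{example}

\subsection{Entropy and the canonical flag}

The subspaces maximizing $\omega_K$ in the various dimensions need not be
nested. We therefore compare $\omega_K$ with a better behaved quantity,
\[
D_K(W):=\EE\log\vol(K_X)=\log\vol(K)-H(\pi_WX).
\]

\begin{lemma}\label{lem:moments}
If $\dim W=h$, then $\EE[1/\vol(K_X)]=1/\omega_K(W)$ and
$\EE\vol(K_X)\le4^h\omega_K(W)$. Consequently
\[
\omega_K(W)\ \le\ e^{D_K(W)}\ \le\ 4^h\omega_K(W).
\]
\end{lemma}

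\begin{proof}
The density of $\pi_WX$ is the fiber volume divided by $\vol(K)$, which gives
the first formula. For $h\ge1$, the $h$-th root $\varphi$ of the fiber volume is
concave on $\pi_WK$ by the Brunn--Minkowski inequality. We have
$\omega_K(W)=\langle\varphi^h\rangle$ and
$\EE\vol(K_X)=\langle\varphi^{2h}\rangle/\langle\varphi^h\rangle$, so
\eqref{eq:berwald} gives the second formula. The last assertion follows by
Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:supermodular}
For rational subspaces $A,B$ one has
$D_K(A)+D_K(B)\le D_K(A\cap B)+D_K(A+B)$.
\end{lemma}

\begin{proof}
Work in $\RR^d/(A\cap B)$. Take bases for the lattices in the images of $A$ and
of $B$, together with lifts of a basis for the lattice in $\RR^d/(A+B)$. These
vectors form a basis of a sublattice of some finite index $\nu\ge1$. The images
of this sublattice modulo $A$ and modulo $B$ also have index $\nu$. Let
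$(X_A,X_B,X_0)$ be the coordinates of $\pi_{A\cap B}X$ in this basis. Then
\begin{align*}
H(\pi_{A\cap B}X)&=H(X_A,X_B,X_0)+\log\nu, & H(\pi_AX)&=H(X_B,X_0)+\log\nu,\\
H(\pi_{A+B}X)&=H(X_0), & H(\pi_BX)&=H(X_A,X_0)+\log\nu.
\end{align*}
Hence $H(\pi_AX)+H(\pi_BX)-H(\pi_{A\cap B}X)-H(\pi_{A+B}X)\ge\log\nu\ge0$.
\end{proof}

Define $\tau_1\ge\dots\ge\tau_d$ as in Definition~\ref{def:slopes}, with
$e^{D_K}$ in place of $\omega_K$. Lemma~\ref{lem:moments} gives
$\rho_1\cdots\rho_h\le\tau_1\cdots\tau_h\le4^h\rho_1\cdots\rho_h$ for all $h$.
By the Tomi\'c--Weyl inequality, for $\lambda\ge0$,
\begin{equation}\label{eq:rho-tau}
\sum_i\rho_i\le\sum_i\tau_i,\qquad
\prod_i(1+\lambda\rho_i)\le\prod_i(1+\lambda\tau_i)\le\prod_i(1+4\lambda\rho_i).
\end{equation}
Let $0=h_0<h_1<\dots<h_r=d$ be the vertices of the concave function
$G(h):=\log(\tau_1\cdots\tau_h)$. The sequence $(\tau_i)$ is constant on each
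\emph{block} $h_{l-1}<i\le h_l$.

\begin{prop}\label{prop:flag}
For each $l$ there is a unique rational subspace $W_l$ of dimension $h_l$ with
$D_K(W_l)=G(h_l)$. These subspaces form a flag
$0=W_0\subset W_1\subset\dots\subset W_r=\RR^d$.
\end{prop}

\begin{proof}
Existence follows from the finiteness noted at the start of the section. Let
$A,B$ attain vertices $a\le b$, and put $k:=a-\dim(A\cap B)$.
Lemma~\ref{lem:supermodular} gives $G(a)+G(b)\le G(a-k)+G(b+k)$. If $k>0$, this
contradicts the strict concavity of $G$ at $a$. So $A\subseteq B$, which proves
both uniqueness and nesting.
\end{proof}

We call this the \emph{canonical flag} of $K$. A basis $\ee_1,\dots,\ee_d$ of
$\ZZ^d$ is \emph{adapted} if $\ee_1,\dots,\ee_{h_l}$ span $W_l$ for every $l$.
Adapted bases exist because each $W_l\cap\ZZ^d$ is saturated.

\subsection{Typical fibers}

The following is the main convex geometric input. Its proof uses level sets of
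the covariogram, which are the convolution bodies studied in
\cite{Schmuck}.

\begin{prop}\label{prop:typical}
Let $W$ be a rational subspace of dimension $h\ge1$. There are a convex body
$B\subset W$ and a relatively open set $K^{\rm good}\subseteq K$ such that
\begin{itemize}
\item[(i)] $\vol(B)\le600^h\,\omega_K(W)$,
\item[(ii)] $\vol(K\setminus K^{\rm good})\le4^{-h}\vol(K)$, and
\item[(iii)] $K_x-K_x\subseteq B$ for all $x\in K^{\rm good}$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\omega:=\omega_K(W)$, and put $g(v):=\PP(X+v\in K)$ for $v\in W$. The
function $g$ is even, continuous and compactly supported, with $g(0)=1$. It is
log-concave by the Brunn--Minkowski inequality, so $g(v/\alpha)\ge
g(v)^{1/\alpha}$ for $\alpha\ge1$. By Fubini's theorem and
Lemma~\ref{lem:moments},
\[
\int_Wg=\EE\vol(K_X)\le4^h\omega.
\]

Let $B_0:=\{g\ge e^{-13h}\}$, a symmetric convex body in $W$. It lies in
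$13\cdot\{g\ge e^{-h}\}$, so
\begin{equation}\label{eq:B0}
\vol(B_0)\le13^he^h\int_Wg\le(52e)^h\omega.
\end{equation}
Outside $B_0$ we have $g(v)\le e^{-13h/2}g(v)^{1/2}\le e^{-13h/2}g(v/2)$.
Therefore
\begin{equation}\label{eq:tail}
\EE\vol\big((K_X-X)\setminus B_0\big)=\int_{W\setminus B_0}g\le(8e^{-13/2})^h\omega.
\end{equation}

Call $x\in K$ \emph{bad} if $K_x-x\not\subseteq2B_0$. Let $x$ be bad, and use
the norm with unit ball $B_0$. Choose $v\in K_x-x$ of largest norm $M>2$. The
set $\frac34v+\frac14(K_x-x)$ lies in $K_x-x$, and its points have norm at least
$M/2>1$. Hence
\[
\vol\big((K_x-x)\setminus B_0\big)\ge4^{-h}\vol(K_x).
\]
Now the Cauchy--Schwarz inequality, \eqref{eq:tail} and Lemma~\ref{lem:moments}
give
\[
\PP(X\text{ is bad})^2\ \le\
\EE\big[1_{X\text{ bad}}\vol(K_X)\big]\cdot\EE\big[1/\vol(K_X)\big]
\ \le\ (32e^{-13/2})^h\ \le\ 16^{-h}.
\]

Put $B:=4.2\,B_0$. Then (i) follows from \eqref{eq:B0}, as $4.2\cdot52e<600$.
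Let $K^{\rm good}$ be the set of $x\in K$ for which $K_x-K_x$ lies in the
interior of $B$. Its complement in $K$ is closed, by compactness of $K$. If $x$
is not bad, then $K_x-K_x\subseteq4B_0$, so $x\in K^{\rm good}$. This proves
(ii) and (iii).
\end{proof}

\subsection{Slope sums of subsets}

The next bound is needed only for Corollary~\ref{cor:semistable}.

\begin{prop}\label{prop:subbody}
If $N\subseteq K$ are convex bodies, then $\sigma(N)\le4d\,\rho_1(K)$.
\end{prop}

\begin{proof}
Use coordinates adapted to the canonical flag $(W_l)$ of $N$. Let $\Theta$ be the
Knothe map \cite{Knothe} from the interior of $K$ to that of $N$. It carries
uniform measure to uniform measure, and its $i$-th component depends only on
$x_i,\dots,x_d$. The derivative $t_i(x):=\partial\Theta_i/\partial x_i>0$ is the
conditional density of the $i$-th coordinate given the later ones for $K$ at
$x$, divided by the same density for $N$ at $\Theta(x)$. So for fibers parallel
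to $W_l$ one has $t_1\cdots t_{h_l}=\vol(N_{\Theta(x)})/\vol(K_x)$.

Put $a_i:=\tau_i(N)$ and $b_i:=\tau_1(K)\,\EE t_i(X)$. By Jensen's inequality,
\begin{equation}\label{eq:knothe}
\sum_{i\le h_l}\log b_i\ \ge\ h_l\log\tau_1(K)+D_N(W_l)-D_K(W_l)\ \ge\ \sum_{i\le h_l}\log a_i.
\end{equation}
The $a_i$ are nonincreasing and constant on blocks. Summation by parts in
\eqref{eq:knothe} therefore gives $\sum_ia_i\log(b_i/a_i)\ge0$. Since
$b_i-a_i\ge a_i\log(b_i/a_i)$, we get $\sum_ia_i\le\sum_ib_i$.

For $\varepsilon>0$, the triangular map $x\mapsto x+\varepsilon\Theta(x)$ is
injective with image in $(1+\varepsilon)K$. Hence
\[
(1+\varepsilon)^d\ \ge\ \EE\prod_i(1+\varepsilon t_i(X))\ \ge\ 1+\varepsilon\sum_i\EE t_i(X).
\]
Letting $\varepsilon\to0$ gives $\sum_i\EE t_i(X)\le d$. With
\eqref{eq:rho-tau}, this yields
$\sigma(N)\le\sum_ia_i\le d\,\tau_1(K)\le4d\,\rho_1(K)$.
\end{proof}

\section{Subtori and the proof of Theorem~\ref{thm:multiplicity}}\label{sec:subtori}

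Subtori are always taken to be connected. In the first two subsections
$T:=(\CC^\times)^h$ with $h\ge1$.

\subsection{Products of subvarieties}

The following analogue of Kneser's theorem is known in various forms. For
abelian varieties, see Debarre \cite{Debarre} and Debarre--Moonen \cite{DM}. We
include a proof.

\begin{lemma}\label{lem:kneser}
Let $Y\subseteq T$ be an irreducible subvariety. Let $Y'$ be the closure of
$Y\cdot Y$, and let $S$ be the identity component of the stabilizer of $Y'$.
Then $\dim Y'\ge2\dim Y-\dim S$.
\end{lemma}

\begin{proof}
We first show that if $\dim Y'<2\dim Y$, then $S$ is nontrivial. Identify all
tangent spaces of $T$ with $\Lie T$ by translation. By generic smoothness, there
is a dense open set $U\subseteq Y\times Y$ of pairs $(y,y')$ such that $y,y'$
and $yy'$ are smooth points and
\[
T_yY+T_{y'}Y=T_{yy'}Y'.
\]
For $x$ in the image of $U$, the fiber of $U$ over $x$ has positive dimension.
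Projecting it to the first factor, we find a smooth irreducible locally closed
curve $\Gamma\subset Y$ whose tangent lines all lie in $T_xY'$.

Let $S_x$ be the nontrivial subtorus generated by $\Gamma\cdot\Gamma^{-1}$. For
large $k$, the map $\Gamma^{2k}\to S_x$ sending $(y_i,y_i')_{i\le k}$ to
$\prod_iy_i/y_i'$ is dominant. Its differential takes values in $T_xY'$, and it
is onto $\Lie S_x$ at a general point. So $\Lie S_x\subseteq T_xY'$.

There are only countably many subtori, and the condition
$\Lie S_0\subseteq T_xY'$ is closed in the smooth locus of $Y'$. Hence a single
nontrivial subtorus $S_0$ satisfies it at every smooth point $x$. The invariant
vector fields from $\Lie S_0$ then preserve the ideal of $Y'$, so
$S_0\subseteq S$.

In general, pass to $T/S$, where the image of $Y'$ has finite stabilizer. Let
$\bar Y$ be the closure of the image of $Y$. The case just treated gives
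$\dim Y'-\dim S=2\dim\bar Y\ge2(\dim Y-\dim S)$.
\end{proof}

\subsection{A zero estimate}

\begin{prop}\label{prop:zero}
Let $Q\subset\RR^h$ be a convex body, and let $A>6\vol(Q)^{1/h}$. There is a
subtorus $S\subseteq T$ of dimension $j\ge1$ such that
\[
\ord_zf\ \ge\ \ord_\one f-Aj
\]
for all $z\in S$ and all Laurent polynomials $f$ supported in $Q$.
\end{prop}

\begin{proof}
For real $t\ge0$, let $B_t\subseteq T$ be the common zero locus of all $f$
supported in $Q$ with $\ord_\one f>t$. These closed sets contain $\one$ and
increase with $t$. The operators $\theta_i=z_i\,\partial/\partial z_i$ preserve
being supported in $Q$. If $|\alpha|<\ord_\one f-s$, then
$\ord_\one\theta^\alpha f>s$, so $\theta^\alpha f$ vanishes on $B_s$. Thus
\begin{equation}\label{eq:derivative}
\ord_zf\ge\ord_\one f-s\qquad\text{for }z\in B_s.
\end{equation}
Translation by $z$ also preserves supports. So if $\ord_\one f>s+t$ and
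$z\in B_s$, then $w\mapsto f(zw)$ vanishes on $B_t$. This shows
\begin{equation}\label{eq:sum-rule}
B_s\cdot B_t\subseteq B_{s+t}.
\end{equation}

By \eqref{eq:derivative}, it suffices to find a nontrivial subtorus $S$ inside
$B_{A\dim S}$. Suppose there is none. Then
\begin{equation}\label{eq:cost}
\dim S\le t/A\qquad\text{for every subtorus }S\subseteq B_t.
\end{equation}
For $1\le j\le h$ set $L_j:=1+\lceil\log_2(h/j)\rceil$.

\begin{quote}
\textbf{Claim.} If $0\le t<Aj/(2L_j)$, then $B_t$ has dimension less than $j$ at
$\one$.
\end{quote}

To see this, let $Y_0\subseteq B_t$ be an irreducible subvariety through $\one$
of dimension at least $j$. Let $Y_{l+1}$ be the closure of $Y_l\cdot Y_l$. By
\eqref{eq:sum-rule}, $Y_l\subseteq B_{2^lt}$. Since $\one\in Y_l$, the identity
component of the stabilizer of $Y_l$ lies in $Y_l$. It has dimension at most
$2^lt/A$ by \eqref{eq:cost}. Lemma~\ref{lem:kneser} now gives
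\[
\frac{\dim Y_{l+1}}{2^{l+1}}\ \ge\ \frac{\dim Y_l}{2^l}-\frac tA.
\]
After $L_j$ steps we obtain $j/2\ge h/2^{L_j}\ge j-L_jt/A$. Thus
$t\ge Aj/(2L_j)$, proving the Claim.

Fix numbers $0\le t_j<Aj/(2L_j)$. We choose $g_h,g_{h-1},\dots,g_1$ in turn,
supported in $Q$, so that $\ord_\one g_j>t_j$ and the common zeros of
$g_h,\dots,g_j$ have dimension $j-1$ at $\one$. This is possible because the
components through $\one$ left by the previous step have dimension $j$. By the
Claim none of them lies in $B_{t_j}$, so a generic $g_j$ vanishes on none of
them.

Now $\one$ is an isolated common zero of $g_1,\dots,g_h$. Its multiplicity is at
least $\prod_j\ord_\one g_j$ by \cite[Cor.~12.4]{Fulton}. It is at most
$h!\vol(Q)$ by the theorem of Kushnirenko and Bernstein \cite{Bernstein}, which
bounds the number of isolated zeros counted with multiplicity. Letting each
$t_j$ tend to its upper limit gives
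\[
\frac{A^h\,h!}{2^h\,L_1\cdots L_h}\ \le\ h!\vol(Q).
\]
Finally $\sum_jL_j=h+\sum_{l\ge0}\#\{j:2^lj<h\}\le3h$, so $L_1\cdots L_h\le3^h$
by the inequality of arithmetic and geometric means. Hence
$A\le6\vol(Q)^{1/h}$, a contradiction.
\end{proof}

\subsection{Induction on subspaces}

Taking $K=\Newt(f)$ in the next result gives Theorem~\ref{thm:multiplicity}.

\begin{thm}\label{thm:master}
Let $K\subset\RR^d$ be a convex body, and let $f$ be a Laurent polynomial with
$\Newt(f)\subseteq K$ and $\vol(\Newt(f))\ge\frac13\vol(K)$. Then
\[
\ord_\one f\le10^4\,\sigma(K).
\]
\end{thm}

\begin{proof}
Let $r_h:=(\rho_1\cdots\rho_h)^{1/h}$. Then $r_1\ge\dots\ge r_d$, and
$\omega_K(W)\le r_h^h$ whenever $\dim W=h$. Put
\[
\Phi(h):=3601\sum_{i=1}^hr_i,\qquad\delta_h:=\sum_{i=1}^h4^{-i}<\frac13.
\]

Given a rational subspace $W$, call a Laurent polynomial \emph{$W$-homogeneous}
if its support lies in one coset of $W$. For real $t$, call a pair $(g,k)$
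\emph{$(W,t)$-admissible} if $k$ is a positive integer and $g\ne0$ is
$W$-homogeneous, with
\[
\Newt(g)\subseteq kK\qquad\text{and}\qquad\ord_\one g\ge kt.
\]
Let $K(W,t)\subseteq K$ be the convex hull of the polytopes
$\frac1k\Newt(g)$ over all such pairs.

\begin{quote}
\textbf{Claim.} If $\dim W=h$ and $\vol(K(W,t))>\delta_h\vol(K)$, then
$t\le\Phi(h)$.
\end{quote}

The Claim implies the theorem. Indeed, for $t=\ord_\one f$ the set $K(\RR^d,t)$
contains $\Newt(f)$, so $t\le\Phi(d)$. Carleman's inequality
$\sum_ir_i\le e\sum_i\rho_i$ gives $\Phi(d)\le10^4\sigma(K)$.

We prove the Claim by induction on $h$. For $h=0$, a $W$-homogeneous polynomial
is a single term and has order zero. As $K(W,t)$ is nonempty, $t\le0$.

Let $h\ge1$, and take $B$ and $K^{\rm good}$ from
Proposition~\ref{prop:typical}. The intersection of $K^{\rm good}$ with the
interior of $K(W,t)$ is open, and its volume exceeds $\delta_{h-1}\vol(K)$. So
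it contains finitely many rational points $x_1,\dots,x_n$ with
\begin{equation}\label{eq:hull}
\vol(\conv\{x_1,\dots,x_n\})>\delta_{h-1}\vol(K).
\end{equation}

If $(g,k)$ and $(g',k')$ are $(W,t)$-admissible, then so is $(gg',k+k')$, and
$\Newt(gg')=\Newt(g)+\Newt(g')$. Each $x_i$ is a rational convex combination of
points $a/k$, where $a$ is an exponent of $g$ for an admissible pair $(g,k)$.
Taking suitable products, we find admissible pairs $(g_i,k_i)$ with
$k_ix_i\in\Newt(g_i)$. Taking powers, we may assume that all $k_i$ equal one
integer $k$.

Since $g_i$ is $W$-homogeneous, $\Newt(g_i)\subseteq kK_{x_i}$. Divide $g_i$ by
one of its monomials. The quotient $\tilde g_i$ is supported in
$k(K_{x_i}-K_{x_i})\subseteq kB$. We regard it as a function on the
$h$-dimensional torus with character lattice $W\cap\ZZ^d$, where its order at
the identity is $\ord_\one g_i$. We have
$6\vol(kB)^{1/h}\le3600\,kr_h$, so Proposition~\ref{prop:zero} applies with
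$Q=kB$ and $A=3601\,kr_h$. It provides one subtorus $S$, of dimension $j\ge1$,
at every point of which every $\tilde g_i$ has order at least $kt'$, where
\[
t':=t-3601\,jr_h.
\]

The characters trivial on $S$ form the lattice $W'\cap\ZZ^d$ for a rational
subspace $W'\subset W$ of dimension $h-j$. All translates of $\tilde g_i$ by
elements of $S$ have order at least $kt'$ at the identity. Distinct cosets of
$W'\cap\ZZ^d$ in $W\cap\ZZ^d$ give distinct characters of $S$, so the span of
these translates contains each $W'$-homogeneous component of $\tilde g_i$.
Hence $(g,k)$ is $(W',t')$-admissible for every nonzero $W'$-homogeneous
component $g$ of $g_i$.

The Newton polytope of $g_i$ is the convex hull of those of its components, so
$x_i\in K(W',t')$ for all $i$. By \eqref{eq:hull},
$\vol(K(W',t'))>\delta_{h-j}\vol(K)$. The induction hypothesis gives
$t'\le\Phi(h-j)$. Since the $r_i$ are nonincreasing,
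\[
t\ \le\ \Phi(h-j)+3601\,jr_h\ \le\ \Phi(h).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:mean}
Every convex body $K$ satisfies $\bar s(K)\le10^4\,\sigma(K)$.
\end{cor}

\begin{proof}
Let $s:=\bar s(K)$. By \eqref{eq:grunbaum}, $T_K(s)\ge\vol(K)/e>\vol(K)/3$. For
large $m$, the polynomial $f_m$ of Lemma~\ref{lem:big-newton} therefore
satisfies the hypotheses of Theorem~\ref{thm:master} for the body $mK$. Hence
$sm\le10^4\sigma(mK)=10^4m\,\sigma(K)$.
\end{proof}

\section{Laplace transforms and the proof of Theorem~\ref{thm:product}}\label{sec:product}

The substance of Theorem~\ref{thm:product} is the following estimate at the
scale $q=e^{-\lambda/m}$.

\begin{thm}\label{thm:laplace}
For every convex body $K\subset\RR^d$ and every $\lambda\ge0$,
\[
\prod_{i=1}^d\frac{\rho_i}{1+24\cdot10^4\,\lambda\rho_i}\ \le\ F_K(\lambda)\ \le\
\prod_{i=1}^d\frac{\rho_i}{1+\lambda\rho_i/(4e)}.
\]
\end{thm}

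All three sides equal $\vol(K)$ at $\lambda=0$. In the next two subsections we
fix $\lambda>0$ and use a basis adapted to the canonical flag $(W_l)$ of $K$.

\subsection{The upper bound}

Let $h=h_l$. The standard monomials of $\ZZ^d\cap mK$ involving only
$x_{h+1},\dots,x_d$ are linearly independent functions on the projection of
that set along $W_l$. So there are at most $(\vol(\pi_{W_l}K)+o(1))m^{d-h}$ of
them. The section of $\Delta_K$ by $x_1=\dots=x_h=0$ equals its projection to
the last $d-h$ coordinates. By Theorem~\ref{thm:gundlach} and
Lemma~\ref{lem:moments}, this projection has volume at most
\begin{equation}\label{eq:projection}
\vol(\pi_{W_l}K)=\frac{\vol(K)}{\omega_K(W_l)}\ \le\ \frac{\vol(K)}{\prod_{i\le h}(\tau_i/4)}.
\end{equation}

Let $Y$ be a random point of $\Delta_K$ with density
$e^{-\lambda|x|}/F_K(\lambda)$. Put
\[
\delta:=\log\vol(K)-H(Y)\ge0,\qquad b_i:=\lambda\,\EE Y_i,\qquad a_i:=\frac{\lambda\tau_i}{4e}.
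\]
Since $H(Y)=\log F_K(\lambda)+\sum_ib_i$, we have
$\log(\vol(K)/F_K(\lambda))=\delta+\sum_ib_i$. For $h=h_l$, subadditivity of
entropy and \eqref{eq:projection} give
\[
\sum_{i\le h}(1+\log\EE Y_i)\ \ge\ H(Y)-H(Y_{h+1},\dots,Y_d)\ \ge\ \sum_{i\le h}\log(\tau_i/4)-\delta.
\]
In other words, $\sum_{i\le h_l}\log(b_i/a_i)\ge-\delta$ for every $l$.

The weights $u_i:=\min(a_i,1)$ are nonincreasing, at most one, and constant on
blocks. Summation by parts gives $\sum_iu_i\log(b_i/a_i)\ge-\delta$. As
$b_i\ge u_i(1+\log(b_i/u_i))$, we conclude that
\[
\delta+\sum_ib_i\ \ge\ \sum_iu_i\big(1+\log(a_i/u_i)\big)\ \ge\ \sum_i\log(1+a_i).
\]
For the last step, the $i$-th term in the middle is $a_i$ if $a_i\le1$ and
$\log(ea_i)$ otherwise. Together with \eqref{eq:rho-tau} and
$\vol(K)=\prod_i\rho_i$, this proves the upper bound in
Theorem~\ref{thm:laplace}.

\subsection{The lower bound}

The idea is to pass to a sublattice for which the large slopes are cut down to
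about $1/\lambda$, and then to use the bound on the mean degree. Put
\[
y_i:=10^4\lambda\tau_i,\qquad k_i:=\lceil y_i\rceil,\qquad
\tau_i':=\min\Big(\tau_i,\frac{1}{10^4\lambda}\Big).
\]
These sequences are constant on blocks, and $\tau_i/k_i\le\tau'_i$. Let
$\Lambda:=\bigoplus_ik_i\ZZ\ee_i$, and let $K'$ be the image of $K$ under the
diagonal map that carries $\Lambda$ to $\ZZ^d$. Then $\ZZ^d\cap mK'$ is a linear
image of the subset $\Lambda\cap mK$ of $\ZZ^d\cap mK$. By \eqref{eq:monotone}
and \eqref{eq:laplace-limit},
\begin{equation}\label{eq:sublattice}
F_K(\lambda)\ge F_{K'}(\lambda),\qquad\text{while}\qquad\vol(K')=\frac{\vol(K)}{k_1\cdots k_d}.
\end{equation}

\begin{lemma}\label{lem:thinned}
One has $\sigma(K')\le\sum_i\tau'_i$.
\end{lemma}

\begin{proof}
Transported back to $K$, the function $D_{K'}$ becomes
\[
D'(U):=D_K(U)-\log\,[U\cap\ZZ^d:U\cap\Lambda].
\]
It satisfies the inequality of Lemma~\ref{lem:supermodular}. Given a rational
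subspace $U$, put $U_l:=U\cap W_l$ and $n_l:=\dim U_l-\dim U_{l-1}$. Applying
that inequality to $U_l$ and $W_{l-1}$ gives
\[
D'(U_l)-D'(U_{l-1})\ \le\ D'(U_l+W_{l-1})-D'(W_{l-1}).
\]
By the definition of the canonical flag,
$D_K(U_l+W_{l-1})-D_K(W_{l-1})\le n_l\log\tau_{h_l}$. The space $U_l+W_{l-1}$ is
the direct sum of $W_{l-1}$ and an $n_l$-dimensional subspace of the $l$-th
coordinate block, and both lattices split along this sum. So the index for
$U_l+W_{l-1}$ is $k_{h_l}^{n_l}$ times the index for $W_{l-1}$. Therefore
\[
D'(U_l)-D'(U_{l-1})\ \le\ n_l\log(\tau_{h_l}/k_{h_l})\ \le\ n_l\log\tau'_{h_l}.
\]
Sum over $l$. Since $n_l\le h_l-h_{l-1}$ and the $\tau'_i$ are nonincreasing,
we get $D'(U)\le\sum_{i\le\dim U}\log\tau'_i$. The right side is concave in
$\dim U$. By Lemma~\ref{lem:moments}, the partial products of the slopes of $K'$
are thus at most those of $(\tau'_i)$. Now apply the Tomi\'c--Weyl inequality.
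\end{proof}

Jensen's inequality gives $F_{K'}(\lambda)\ge\vol(K')\,e^{-\lambda\bar s(K')}$.
By Corollary~\ref{cor:mean} and Lemma~\ref{lem:thinned},
$\lambda\bar s(K')\le\sum_i\min(y_i,1)$. Also
$\lceil y\rceil e^{\min(y,1)}\le1+6y$ for all $y>0$. With
\eqref{eq:sublattice}, this gives
\[
F_K(\lambda)\ \ge\ \frac{\vol(K)}{\prod_i\lceil y_i\rceil e^{\min(y_i,1)}}\ \ge\
\frac{\vol(K)}{\prod_i(1+6\cdot10^4\lambda\tau_i)}.
\]
An application of \eqref{eq:rho-tau} completes the proof of
Theorem~\ref{thm:laplace}. \qed

\subsection{From Laplace transforms to $q$-integers}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
It suffices to check both inequalities along each sequence $(m,q_m)$ with
$m\to\infty$ for which $-m\log q_m$ tends to a limit $\lambda\in[0,\infty]$.

Suppose $\lambda<\infty$. Let $\psi(x):=(1-e^{-x})/x$, with $\psi(0):=1$. For
fixed $c,\rho>0$ one has $m^{-1}[m\rho]_{q_m^c}\to\rho\,\psi(c\lambda\rho)$.
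Moreover
\[
\frac1{1+x}\ \le\ \psi(x)\ \le\ \frac1{1+x/2}\qquad\text{for }x\ge0.
\]
As $C/2\ge24\cdot10^4$ and $C\ge4e$, Theorem~\ref{thm:laplace} yields
\[
\prod_i\rho_i\,\psi(C\lambda\rho_i)\ \le\ F_P(\lambda)\ \le\ \prod_i\rho_i\,\psi(\lambda\rho_i/C).
\]
By \eqref{eq:laplace-limit}, this is the required statement.

Suppose $\lambda=\infty$. Then $q_m^{am}\to0$ for each $a>0$, so
$[m\rho]_{q_m^c}\sim(1-q_m^c)^{-1}$. By Theorem~\ref{thm:gundlach}, there is an
$a>0$ such that $E(\ZZ^d\cap mP)$ contains $\{0,\dots,\lfloor am\rfloor\}^d$ for
large $m$. Hence $i_P(m;q_m)\sim(1-q_m)^{-d}$. Both inequalities now follow from
$q^C\le q\le q^{1/C}$.
\end{proof}

\section{Degrees and symmetry: proof of Theorem~\ref{thm:degrees}}\label{sec:degrees}

\subsection{The mean, the top degree and the upper tail}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
(i) Comparing derivatives at $\lambda=0$ in the upper bound of
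Theorem~\ref{thm:laplace}, and recalling Corollary~\ref{cor:mean}, we get
\begin{equation}\label{eq:mean}
\frac{\sigma(K)}{4e}\ \le\ \bar s(K)\ \le\ 10^4\,\sigma(K)
\end{equation}
for every convex body $K$.

(ii) By Lemma~\ref{lem:duality}, $\deg i_P(m;q)$ is the largest order at $\one$
of a nonzero $f$ supported in $mP$. Choose an integer $m_0$ and a Laurent
polynomial $g$ whose Newton polytope is $d$-dimensional and lies in $m_0P$. For
$k\ge1$, the Newton polytope of $f^kg$ is $d$-dimensional and lies in
$(km+m_0)P$. Theorem~\ref{thm:master} gives
$k\ord_\one f\le10^4(km+m_0)\,\sigma^*(P)$. Letting $k\to\infty$ shows
\begin{equation}\label{eq:top}
\deg i_P(m;q)\le10^4\,m\,\sigma^*(P).
\end{equation}
Conversely, for a convex body $N\subseteq P$, \eqref{eq:monotone} and
\eqref{eq:mean} give
\[
\max_{\Delta_P}|x|\ \ge\ \max_{\Delta_N}|x|\ \ge\ \bar s(N)\ \ge\ \frac{\sigma(N)}{4e}.
\]

(iii) If $N\subseteq P$ has $\sigma(N)\ge Cs$, then $\bar s(N)\ge s$ by
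\eqref{eq:mean}. So \eqref{eq:monotone} and \eqref{eq:grunbaum} give
$T_P(s)\ge T_N(s)\ge\vol(N)/e$.

For the other inequality, assume $T_P(s)>0$ and take $f_m$ from
Lemma~\ref{lem:big-newton}. For large $m$, the polytope
$N_m:=\frac1m\Newt(f_m)\subseteq P$ is a convex body of volume at least
$T_P(s)-o(1)$. Theorem~\ref{thm:multiplicity} gives $\sigma(N_m)\ge s/C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:semistable}]
Let $\mu:=\max_{\Delta_P}|x|$. Then $\Delta_P$ lies in a simplex of volume
$\mu^d/d!$, which gives the lower bound. If $P$ is semistable, then
$\rho_1=\vol(P)^{1/d}$. Proposition~\ref{prop:subbody} gives
\[
\sigma^*(P)\ \le\ 4d\vol(P)^{1/d}\ \le\ 4e\,(d!\vol(P))^{1/d},
\]
and the upper bound follows from \eqref{eq:top}.

By uniqueness, the canonical flag is preserved by the linear part of every
affine lattice symmetry of $P$. If these act irreducibly on $\QQ^d$, the flag is
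trivial, so $\rho_1\le\tau_1=\vol(P)^{1/d}$. As $\rho_1\cdots\rho_d=\vol(P)$,
all the slopes are equal.
\end{proof}

\subsection{Limitations}

The polytopes in the first two remarks are antiblocking. For these, $i_P(m;q)$
is the sum of $q^{|a|}$ over $a\in\ZZ^d\cap mP$; see \cite[\S3.4]{RR}.

\begin{remark}
One cannot replace $\sigma^*(P)$ by $\sigma(P)$ in
Theorem~\ref{thm:degrees}(ii). Take $d\ge2$ and
$P=\conv\{0,a\ee_1,\ee_2,\dots,\ee_d\}$ for an integer $a\ge d$. Arguing as in
Example~\ref{ex:simplex}, one finds $\rho_1=a/d$ and $\sigma(P)\le a/d+e$. The
limiting mean degree is $(a+d-1)/(d+1)$, as predicted, but the top degree is
$am$. It is detected by a thin neighborhood of the long edge.
\end{remark}

\begin{remark}\label{rmk:sections}
The largest volumes of sections of $P$ do not determine the top degree up to an
absolute constant. For $a=d!$, compare the simplex
$\conv\{0,a\ee_1,\dots,a\ee_d\}$ with the box of sides $a,a/2,\dots,a/d$. For
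both, the largest section parallel to an $h$-dimensional rational subspace has
volume $a^h/h!$. To see this, project the section injectively to $h$ of the
coordinates. Yet the top degrees are $am$ and $am(1+\frac12+\dots+\frac1d)$. The
slope sums in Examples~\ref{ex:box} and~\ref{ex:simplex} do detect the
difference.
\end{remark}

\begin{remark}
Our results do not locate the first degree in which $i_P(m;q)$ differs from
$(1-q)^{-d}$. That degree grows like $\epsilon m$, where $\epsilon$ is the
Seshadri constant of the toric variety of $P$ at a general point. Ambro and Ito
\cite{AI} proved $w/d\le\epsilon\le w$, with $w$ the lattice width of $P$. We do
not know whether $w/\epsilon$ is bounded by an absolute constant. The proof of
Proposition~\ref{prop:zero} controls base loci of large dimension well, but it
says little about curves.
\end{remark}

\end{document}
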